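\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\cond}[3]{\langle #1 \mid #2 \rangle_{#3}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\ev}{\mathsf{even}}
\newcommand{\od}{\mathsf{odd}}
\newcommand{\hf}{\mathsf{half}}
\newcommand{\prt}{\mathsf{par}}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}

\title{Natural numbers from integers,\\ without Booleans or extensionality}
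\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integer type lets us iterate automorphisms, and a natural number type lets us iterate all endomorphisms.
Sattler and W\"arn obtained the second from the first, assuming function extensionality and a two-element type with large elimination.
We remove all of these assumptions: dependent sums, identity types, and functions with their $\beta$-law suffice.
Countermodels show that neither dependent sums nor functions can be omitted.
As a corollary, a cartesian closed $(\infty,1)$-category with finite limits has a natural number object whenever it has an integer object.
Neither of the two hypotheses suffices alone.
\end{abstract}

\section{Introduction}

The integers are usually built from the natural numbers.
In homotopy type theory they also have an independent origin: the loop space of the circle is freely generated by a point and an automorphism~\cite{KvR}.
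One would like to recover the natural numbers from this description.
The difficulty is that integer induction only accepts steps that can be undone, whereas a recursive definition on the natural numbers may discard information at every step.
Impredicative methods apply in a topos (see~\cite{Rasekh} for the higher-categorical case), but they are unavailable in Martin-L\"of type theory.

Rose~\cite{Rose} gave the first predicative construction, using univalent universes.
Sattler and W\"arn~\cite{SW} removed the universes.
Besides dependent sums, dependent products and identity types, their theorem needs function extensionality, a two-element type, and descent (a form of large elimination) for that type.
These assumptions are used throughout their argument.
Descent decomposes the integers according to sign and supplies an empty type.
Extensionality serves to compare partially defined recursive functions.

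We show that none of the three assumptions is needed (Theorem~\ref{main}).
We also show that the result fails if we omit dependent sums or functions (Theorem~\ref{sharp}).
The remaining type former, the identity type, occurs in the very definition of an integer type.

Two ideas come from~\cite{SW}.
One is to detect the sign of an integer using an automorphism built from halving.
(A sign test for a reversible programming language was found earlier by Matos, Paolini and Roversi~\cite{MPR}.)
We carry this out with the parity of an integer in place of a Boolean.
Our theory cannot prove $0 \neq 1$, so all case distinctions have to be made without discarding impossible cases.
The other idea is to make a recursion reversible by passing to types of fixpoints and applying the rolling rule to a restriction and an extension map.

The main new idea is the choice of type on which these two maps act.
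In~\cite{SW} it is a type of partial functions, and the required equations are checked argument by argument.
We instead use Church numerals
\[
\lambda d.\ d(t_0)\bigl(d(t_1)(\cdots d(t_{n-1})(a)\cdots)\bigr)
\]
in which each call carries a tag $t_i$.
A tag is itself a function of an integer $m$, and its value says whether the call survives when the numeral is cut down to length $m$.
With this representation, the required equations follow from the $\beta$-law and from identifications that mention no bound variable.
No extensionality is needed.

The only function types in the construction are non-dependent ones.
Consequently, its categorical form (Corollary~\ref{categorical}) needs only finite limits and exponentials.
The categorical analogue proposed in~\cite{SW} assumes local cartesian closure and finite coproducts with descent.

\section{Setting: a minimal type theory}

We work in intensional Martin-L\"of type theory with dependent sums, identity types and dependent products, and we follow the notation of~\cite{HoTT}.
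Judgmental equality $\equiv$ is, as usual, a congruence, also under $\lambda$, and it includes the $\beta$-laws.
We assume no $\eta$-law for functions, no function extensionality, and no uniqueness of identity proofs.
There are no universes and no unit, empty or two-element types.

A \emph{map} from $A$ to $B$ is a term of $B$ in a variable of type $A$.
It is an \emph{equivalence} if it has a two-sided inverse up to pointwise identifications.
We freely use the following consequences of path induction, none of which needs extensionality.
Transport, concatenation with a fixed path, and the action on paths of an equivalence are equivalences.
A fiberwise equivalence induces an equivalence of dependent sums.
Singletons can be contracted, and identifications in a dependent sum are described componentwise.

For a map $t$ from $X$ to itself, put $\fix(t) \defeq \sum_{x:X} t(x) = x$.
The second part of the next lemma is the rolling rule, as used in~\cite{SW}.

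\begin{lemma}\label{rolling}\leavevmode
\begin{enumerate}
\item If $t(x) = t'(x)$ for all $x$, there is an equivalence $\fix(t) \to \fix(t')$ that preserves first components.
\item For maps $f$ from $X$ to $Y$ and $g$ from $Y$ to $X$, there is an equivalence $\fix(g \circ f) \to \fix(f \circ g)$ that acts on first components by $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equivalence is fiberwise concatenation.
For the second, consider $\sum_{x:X} \sum_{y:Y} (f(x) = y) \times (g(y) = x)$.
Contracting $y$ with the first path gives $\fix(g \circ f)$, and contracting $x$ with the second gives $\fix(f \circ g)$.
\end{proof}

\section{Natural numbers and integers}

An \emph{algebra} is a type $A$ with an element $z$ and a map $s$ from $A$ to itself.
A \emph{displayed algebra} over it is a family $C$ over $A$ with an element $c_0 : C(z)$ and maps $e_x$ from $C(x)$ to $C(s(x))$.
A \emph{section} consists of $c(x) : C(x)$ for $x : A$ together with identifications $c(z) = c_0$ and $c(s(x)) = e_x(c(x))$.

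\begin{definition}
An algebra is a \emph{natural number type} if every displayed algebra over it has a section.
It is an \emph{integer type} if $s$ is an equivalence and every displayed algebra whose maps $e_x$ are equivalences has a section.
In both cases, displayed algebras may be given in any context.
\end{definition}

With function extensionality, these conditions are equivalent to the corresponding forms of initiality~\cite[Section~3]{SW}.
The following theorem therefore contains the main theorem of~\cite{SW}.

\begin{theorem}\label{main}
In the type theory of Section~2, every integer type is a set and has a subtype that is a natural number type.
\end{theorem}

In an $(\infty,1)$-category with a terminal object, an algebra is an object $A$ with morphisms $1 \to A$ and $A \to A$.
A \emph{natural number object} is an initial algebra.
An \emph{integer object} is initial among the algebras whose endomorphism is invertible.

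\begin{corollary}\label{categorical}
If a cartesian closed $(\infty,1)$-category with finite limits has an integer object, then it has a natural number object.
In particular, this holds for ordinary categories.
\end{corollary}

Without exponentials, one asks more of an integer object.
In an ordinary category with finite products, it is \emph{parametrized} if, for every $c : \Gamma \to A$ and automorphism $e$ of $A$, there is a unique $u : \Gamma \times \Z \to A$ with $u(\gamma, 0) = c(\gamma)$ and $u(\gamma, Sx) = e(u(\gamma, x))$.
Here $0$ and $S$ denote the structure of $\Z$.

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}
\item There is a category with finite limits and a parametrized integer object that has no natural number object.
It gives a model with a unit type, dependent sums, extensional identity types, a two-element type with descent, and an integer type, but no natural number type.
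\item There is a cartesian closed category with an integer object that has no natural number object.
\item There is a model with dependent products, identity types and an integer type, but no natural number type.
\end{enumerate}
\end{theorem}

In the last part, where dependent sums are absent, the inverses of the maps $e_x$ and the inverse laws are separate premises of the elimination rule.

We prove Theorem~\ref{sharp} in Section~\ref{models}.
Until then, we fix an integer type $(\Z, 0, S)$.
We write $P$ for an inverse of $S$ and $1$ for $S0$.

\section{Parity and sign}

\subsection{Reversible recursion}

Applied to a constant family, integer induction defines maps $u$ by equations $u(0) = a$ and $u(Sx) = e(u(x))$, where $e$ is an equivalence.
We may also proceed in steps of two.

\begin{lemma}\label{two-step}
Let $C$ be a family over $\Z$ with $c_0 : C(0)$, $c_1 : C(1)$, and equivalences $e_x$ from $C(x)$ to $C(SSx)$.
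Then there is $c(x) : C(x)$ with $c(0) = c_0$, $c(1) = c_1$ and $c(SSx) = e_x(c(x))$.
\end{lemma}

\begin{proof}
Apply integer induction to $C(x) \times C(Sx)$, with initial element $(c_0, c_1)$ and step $(b, b') \mapsto (b', e_x(b))$.
Take the first component.
\end{proof}

\begin{lemma}\label{unique}
Let $e$ be an automorphism of $A$, and let $u, v$ be maps from $\Z$ to $A$ with $u(0) = v(0)$.
Then $u(x) = v(x)$ for all $x$, provided one of the following holds:
\begin{enumerate}
\item both maps satisfy $w(Sx) = e(w(x))$;
\item both maps satisfy $w(SSx) = e(w(x))$, and $u(1) = v(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply integer induction or Lemma~\ref{two-step} to the family $u(x) = v(x)$.
The step is $\ap_e$ followed by concatenation with the given paths.
\end{proof}

Define $y + x$ and $y - x$ by recursion on $x$, starting at $y$ and iterating $S$ and $P$, respectively.
Lemma~\ref{unique} gives $Sy - x = S(y - x)$ and $Py + x = P(y + x)$.
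Hence $x - x$ and $(y - x) + x$ are unchanged when $x$ is replaced by $Sx$, and the same lemma gives
\begin{equation}\label{translation}
x - x = 0, \qquad (y - x) + x = y.
\end{equation}
Put $-x \defeq 0 - x$.
From $-(Sx) = P(-x)$ we obtain $-(Px) = S(-x)$, and then $-(-x) = x$ by Lemma~\ref{unique}.

\subsection{Parity}

For $a, b : A$, Lemma~\ref{two-step} defines a \emph{conditional} $\cond{a}{b}{x} : A$ with
\[
\cond{a}{b}{0} = a, \qquad \cond{a}{b}{1} = b, \qquad \cond{a}{b}{SSx} = \cond{a}{b}{x}.
\]
By Lemma~\ref{unique}, for any map $F$ we have
\begin{equation}\label{natural}
\cond{a}{a}{x} = a, \qquad F(\cond{a}{b}{x}) = \cond{F(a)}{F(b)}{x}.
\end{equation}
Moreover, for a family $C$ over $A$, elements of $C(a)$ and $C(b)$ yield an element of $C(\cond{a}{b}{x})$ for every $x$.
This is Lemma~\ref{two-step} with transport as the step.

Define $\ev(0) = 0$ and $\ev(Sm) = SS(\ev(m))$, and put $\od(m) \defeq S(\ev(m))$.

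\begin{lemma}\label{parity}\leavevmode
\begin{enumerate}
\item Given maps $u, v$ from $\Z$ to $A$, there is a map $w$ with $w(\ev(m)) = u(m)$ and $w(\od(m)) = v(m)$.
\item Given a family $C$ over $\Z$ and elements of $C(\ev(m))$ and $C(\od(m))$ for all $m$, there is an element of $C(x)$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\hf(0) = \hf(1) = 0$ and $\hf(SSx) = S(\hf(x))$.
The first case of Lemma~\ref{unique} gives
\[
\hf(\ev(m)) = m = \hf(\od(m)), \qquad \cond{a}{b}{\ev(m)} = a, \qquad \cond{a}{b}{\od(m)} = b.
\]
So $w(x) \defeq \cond{u(\hf(x))}{v(\hf(x))}{x}$ proves the first claim.

Now take $u \defeq \ev$ and $v \defeq \od$.
Then $w(0) = 0$, $w(1) = 1$, and $w(SSx) = SS(w(x))$ by~\eqref{natural}.
Hence $w(x) = x$ by Lemma~\ref{unique}.
The hypotheses of the second claim give an element of $C(w(x))$, which we transport to $C(x)$.
\end{proof}

\subsection{Sign}

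The next lemma adapts the decomposition of $\Z$ in~\cite{SW}.
For the ordinary integers, $\sg(x)$ is $1$ if $x > 0$ and $0$ otherwise.

\begin{lemma}\label{sign}
There is a map $\sg$ from $\Z$ to $\Z$ with $\sg(0) = 0$ and $\sg(1) = 1$ that has the following property.
For any family $C(i, j)$ over $i, j : \Z$, elements of $C(0,0)$, $C(0,1)$ and $C(1,1)$ yield an element of $C(\sg(x), \sg(Sx))$ for all $x$.
\end{lemma}

\begin{proof}
By repeated use of Lemma~\ref{parity}(1), define maps $\varphi$ and $\psi$ such that $\varphi$ acts as follows and $\psi$ reverses each assignment:
\begin{align*}
\ev(\ev(m)) &\mapsto \ev(m), \\
\ev(\od(m)) &\mapsto \od(\od(m)), \\
\od(m) &\mapsto \od(\ev(m)).
\end{align*}
By Lemma~\ref{parity}(2), $\varphi$ and $\psi$ are mutually inverse.
We may therefore define $\ell(0) = \ev(\od(0))$ and $\ell(Sx) = \varphi(\ell(x))$.
Put $\prt(y) \defeq \cond{0}{1}{y}$ and $\sg(x) \defeq \prt(\ell(x))$.
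Then $\sg(0) = 0$ and $\sg(1) = 1$.

In the three displayed cases, the pair $(\prt(y), \prt(\varphi(y)))$ equals $(0,0)$, $(0,1)$ and $(1,1)$, respectively.
So Lemma~\ref{parity}(2) gives an element of $C(\prt(y), \prt(\varphi(y)))$ for all $y$.
Take $y \defeq \ell(x)$.
\end{proof}

We refer to this property as arguing \emph{by signs}.
We do not yet know that the change of sign $(0,1)$ occurs only at $x = 0$.

\section{Iterating an endofunction}

Fix a type $A$ with $a : A$ and $f : A \to A$.
In the type $A \to A$, write $K \defeq \lambda y.\, a$, $I \defeq \lambda y.\, y$ and $u \circ v \defeq \lambda y.\, u(v(y))$.
The $\beta$-law gives
\begin{equation}\label{KI}
K \circ K \equiv K, \qquad I \circ K \equiv K, \qquad I \circ I \equiv I.
\end{equation}

\begin{proposition}\label{iteration}
Let $\theta : \Z \to (A \to A)$, and assume identifications
\[
\theta(0) = K, \qquad \theta(Sn) \circ \theta(n) = \theta(n) \quad \text{for } n : \Z
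\]
in the type $A \to A$.
Then there is a map $g$ from $\Z$ to $A$ with $g(0) = a$ and $g(Sn) = \theta(Sn)(f(g(n)))$.
\end{proposition}

The example to keep in mind has $\theta(n) = I$ for $n > 0$ and $\theta(n) = K$ otherwise.

\begin{construction}
Define types of \emph{tags}, \emph{tagged steps} and \emph{tagged numerals}:
\[
T \defeq \Z \to (A \to A), \qquad D \defeq T \to (A \to A), \qquad X \defeq D \to A.
\]
Note that $\theta$ is a tag.
For $t : T$, $d : D$ and $n : \Z$, put
\[
t^- \defeq \lambda m.\, t(Pm), \qquad
\sigma(d) \defeq \lambda t.\, d(t^-), \qquad
\rho_n(d) \defeq \lambda t.\, \lambda y.\, t(n)(d(t)(y)).
\]
The point of these definitions is the judgmental equality
\begin{equation}\label{commute}
\sigma(\rho_n(d)) \;\equiv\; \lambda t.\, \lambda y.\, t(Pn)(d(t^-)(y)) \;\equiv\; \rho_{Pn}(\sigma(d)).
\end{equation}
For $h : X$, $u : A \to A$ and $m, n : \Z$, define elements of $X$:
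\begin{align*}
\res_n(h) &\defeq \lambda d.\, h(\rho_n(d)), \\
\ext_n(h) &\defeq \lambda d.\, \theta(Sn)\bigl(d(\theta)(h(\sigma(d)))\bigr), \\
W(u, m, h) &\defeq \lambda d.\, u\bigl(d(\theta)(h(\rho_m(\sigma(d))))\bigr), \\
F_n(h) &\defeq W(\theta(n), Pn, h).
\end{align*}
\end{construction}

In the example, for $n \geq 0$, the map $\ext_n$ shifts all tags of a numeral and adds an outermost call with tag $\theta$.
The map $\res_n$ cuts a numeral off at the first call whose tag has value $K$ at $n$.

\begin{lemma}\label{res-ext}
For $n : \Z$ and $h : X$, we have
\[
\res_n(\ext_n(h)) = F_n(h), \qquad \ext_n(\res_n(h)) = F_{Sn}(h).
\]
\end{lemma}

\begin{proof}
Using~\eqref{commute}, we compute
\begin{align*}
\res_n(\ext_n(h))
&\equiv \lambda d.\, \theta(Sn)\bigl(\rho_n(d)(\theta)(h(\sigma(\rho_n(d))))\bigr) \\
&\equiv \lambda d.\, \theta(Sn)\bigl(\theta(n)\bigl(d(\theta)(h(\rho_{Pn}(\sigma(d))))\bigr)\bigr) \\
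&\equiv W(\theta(Sn) \circ \theta(n), Pn, h).
\end{align*}
Applying the map $W(-, Pn, h)$ to the assumed identification $\theta(Sn) \circ \theta(n) = \theta(n)$ proves the first claim.
For the second, we have
\[
\ext_n(\res_n(h))
\equiv \lambda d.\, \theta(Sn)\bigl(d(\theta)(h(\rho_n(\sigma(d))))\bigr)
\equiv W(\theta(Sn), n, h).
\]
Apply the map $W(\theta(Sn), -, h)$ to the identification $n = PSn$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{iteration}]
Lemmas~\ref{rolling} and~\ref{res-ext} give equivalences
\[
\fix(F_n) \simeq \fix(\res_n \circ \ext_n) \simeq \fix(\ext_n \circ \res_n) \simeq \fix(F_{Sn}).
\]
Their composite acts on first components by $\ext_n$.
For every $h$, we have $F_0(h) = W(K, P0, h) \equiv \lambda d.\, a$, so $\lambda d.\, a$ is a fixpoint of $F_0$.
Integer induction now gives an element of $\fix(F_n)$ for every $n$.
Its first component $h_n$ satisfies
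\[
h_0 = \lambda d.\, a, \qquad h_{Sn} = \ext_n(h_n).
\]
Let $d_f \defeq \lambda t.\, f$, so that $\sigma(d_f) \equiv d_f$, and put $g(n) \defeq h_n(d_f)$.
Then $g(0) = a$ and
\[
g(Sn) = \ext_n(h_n)(d_f) \equiv \theta(Sn)(f(g(n))). \qedhere
\]
\end{proof}

We use the proposition in both directions along $\Z$.

\begin{corollary}\label{forward-backward}
There are maps $g, g'$ from $\Z$ to $A$ with $g(0) = g'(0) = a$ and
\[
g(Sx) = \cond{a}{f(g(x))}{\sg(Sx)}, \qquad
g'(x) = \cond{f(g'(Sx))}{a}{\sg(Sx)}.
\]
\end{corollary}

\begin{proof}
For $g$, take $\theta(n) \defeq \cond{K}{I}{\sg(n)}$, a conditional in the type $A \to A$.
Then $\theta(0) = K$, and $\theta(Sn) \circ \theta(n) = \theta(n)$ follows by signs from~\eqref{KI}.
By~\eqref{natural}, applied to evaluation at $y$, we have $\theta(Sx)(y) = \cond{a}{y}{\sg(Sx)}$.
So Proposition~\ref{iteration} gives $g$.

For $g'$, take $\theta(n) \defeq \cond{I}{K}{\sg(S(-n))}$.
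Then $\theta(0) = K$ and $\theta(Sn) = \cond{I}{K}{\sg(-n)}$.
The second hypothesis again follows from~\eqref{KI}, by signs at $-n$.
We obtain $g''$ with $g''(0) = a$ and $g''(Sn) = \cond{f(g''(n))}{a}{\sg(-n)}$.
Put $g'(x) \defeq g''(-x)$.
For $n \defeq -(Sx)$ we have $Sn = -x$ and $-n = Sx$, which gives the required equation.
\end{proof}

\section{Defining the natural numbers}

\subsection{Counting from the change of sign}

Call a map $k$ from $\Z$ to $\Z$ a \emph{counter} if
\[
k(Sx) = \cond{0}{S(k(x))}{\sg(Sx)} \quad \text{for all } x.
\]
By Corollary~\ref{forward-backward}, a counter exists.
The same corollary gives a map $r$ with $r(0) = 0$ and
\[
r(x) = \cond{P(r(Sx))}{0}{\sg(Sx)}.
\]

\begin{lemma}\label{counter}
Every counter $k$ satisfies $x = \cond{r(x)}{k(x)}{\sg(x)}$.
In particular, $\sg(Sx) = 1$ implies $k(x) = x$.
\end{lemma}

\begin{proof}
Let $q(x) \defeq \cond{r(x)}{k(x)}{\sg(x)}$.
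Then $q(0) = 0$, so by Lemma~\ref{unique} it suffices to prove $q(Sx) = S(q(x))$.
Write $i \defeq \sg(x)$, $j \defeq \sg(Sx)$, $u \defeq r(Sx)$ and $v \defeq k(Px)$.
The equations for $r$ and $k$ give
\[
q(x) = \cond{\cond{Pu}{0}{j}}{\cond{0}{Sv}{i}}{i}, \qquad
q(Sx) = \cond{u}{\cond{0}{S\cond{0}{Sv}{i}}{j}}{j}.
\]
We argue by signs, holding $u$ and $v$ fixed.
For $(i,j) = (0,0)$, $(0,1)$ and $(1,1)$, the two right-hand sides are $(Pu, u)$, $(0, S0)$ and $(Sv, SSv)$, respectively.
In each case the second is the successor of the first.

If $\sg(Sx) = 1$, then $Sx = q(Sx) = k(Sx) = S(k(x))$, and so $k(x) = x$.
\end{proof}

\begin{proposition}\label{set}
The type $\Z$ is a set.
\end{proposition}

\begin{proof}
Put $H(x, y) \defeq \cond{\cond{y}{0}{\sg(Sx)}}{y}{\sg(x)}$.
Then $H(0, y) = 0$, and $H(x, 0) = 0$ by~\eqref{natural}.
We claim that $H(x, x) = x$.
Choose a counter $k$ and, for fixed $x$, let
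\[
Q(i,j) \defeq \cond{\cond{P(r(Sx))}{0}{j}}{k(x)}{i}.
\]
Lemma~\ref{counter} gives $x = Q(\sg(x), \sg(Sx))$.
The equation
\[
\cond{\cond{Q(i,j)}{0}{j}}{Q(i,j)}{i} = Q(i,j)
\]
is immediate for $(i,j) = (0,0)$ and $(1,1)$, and for $(0,1)$ both sides are $0$.
The claim follows by signs.

For $p : 0 = x$, path induction gives
\[
\ap_{y \mapsto H(y,y)}(p) = \ap_{H(-,0)}(p) \cdot \ap_{H(x,-)}(p).
\]
If $p$ is a loop at $0$, both factors on the right are trivial, because $H(-,0)$ and $H(0,-)$ are homotopic to constant maps.
Since $y \mapsto H(y,y)$ is homotopic to the identity, $p$ is trivial.

For any $c : \Z$, by~\eqref{translation} the map $y \mapsto y - c$ has a retraction and sends $c$ to $0$.
It is therefore injective on loops at $c$, so these are trivial too.
\end{proof}

\subsection{The induction principle}

\begin{proof}[Proof of Theorem~\ref{main}]
Define
\[
\N \defeq \sum_{x:\Z} \sg(Sx) = 1.
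\]
By Proposition~\ref{set}, this is a subtype of $\Z$ and a set.
Write $|n|$ for the first component of $n : \N$.
Since $\sg(1) = 1$, we have $z : \N$ with $|z| \equiv 0$.
By signs, $\cond{1}{\sg(Sy)}{\sg(y)} = 1$ for all $y$.
Hence $\sg(y) = 1$ implies $\sg(Sy) = 1$, and we obtain a map $s$ on $\N$ with $|s(n)| \equiv S|n|$.

Let $(C, c_0, e)$ be a displayed algebra over $\N$.
Apply Corollary~\ref{forward-backward} to
\[
A \defeq \sum_{n:\N} C(n), \qquad a \defeq (z, c_0), \qquad f(n, b) \defeq (s(n), e_n(b))
\]
to obtain $g$.
Let $\pi$ be the projection from $A$ to $\N$.
By~\eqref{natural}, the map $x \mapsto |\pi(g(x))|$ is a counter.
For $n : \N$, Lemma~\ref{counter} therefore gives $|\pi(g(|n|))| = |n|$, and so $\pi(g(|n|)) = n$.
Transporting the second component of $g(|n|)$ along this path yields $c(n) : C(n)$ with $(n, c(n)) = g(|n|)$.

Using $\sg(S|n|) = 1$, we find
\begin{gather*}
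(z, c(z)) = g(0) = (z, c_0), \\
(s(n), c(s(n))) = g(S|n|) = f(g(|n|)) = (s(n), e_n(c(n))).
\end{gather*}
As $\N$ is a set, it follows that $c(z) = c_0$ and $c(s(n)) = e_n(c(n))$.
\end{proof}

\subsection{The categorical statement}

\begin{proof}[Proof of Corollary~\ref{categorical}]
Let $\CC$ be the given $(\infty,1)$-category, which we may take to be small by enlarging the universe, and let $\Z$ be its integer object.
Every Grothendieck $(\infty,1)$-topos is presented by a model of Martin-L\"of type theory~\cite{Shulman}.
We use this model for presheaves on $\CC$.
The Yoneda embedding preserves finite limits and exponentials.
So a context is representable if it is built from representable types using dependent sums, identity types, and function types between closed types.

Consider a displayed algebra over $\Z$ with invertible step, in a context $\Gamma$.
Suppose that $\Gamma$ and the total space $E \to \Gamma \times \Z$ are representable.
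Then $E^\Gamma \to (\Gamma \times \Z)^\Gamma$ is a morphism of algebras in $\CC$ with invertible endomorphisms.
Pull it back along the unit $\Z \to (\Gamma \times \Z)^\Gamma$.
By initiality, the result has a section as a morphism of algebras, and this transposes to a section of the displayed algebra.

Run the proof of Theorem~\ref{main} for a closed displayed algebra over $\N$ whose total space $A$ is representable.
The proof makes finitely many uses of integer induction.
Each is of the kind just justified, since the only function types in its family and context are $A \to A$, $T$, $D$, $X$ and their analogues for $\Z$.
The type $\N$ is also representable.
Thus every morphism of algebras $B \to \N$ in $\CC$ has a section.

Algebras in $\CC$ have finite limits, and we conclude that $\N$ is initial as follows.
For any algebra $B$, a section of $\N \times B \to \N$ shows that the space of morphisms $\N \to B$ is nonempty.
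A map from a sphere $L$ to this space is a morphism $\N \to B^L$.
The pullback of the diagonal $B \to B^L$ along it has a section, so the map is null-homotopic.
\end{proof}

\section{The remaining hypotheses are needed}\label{models}

In this section we reason externally, in ordinary set theory, and $\Z$ is the set of integers.
Each model allows only morphisms that are bounded in some sense.
The powers of an automorphism will be bounded, but those of a certain endomorphism will not.

\subsection{Finite limits without exponentials}

Let $\DD$ be the opposite of the category of finitely generated algebras $(M, z, s)$ in sets.
Finite colimits of finitely generated algebras are finitely generated, so $\DD$ has finite limits.

\begin{lemma}\label{finite-aut}
Every object of $\DD$ has finitely many automorphisms.
\end{lemma}

\begin{proof}
Let $G$ be a finite generating set of $M$ containing $z$.
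Each set $M \setminus s^n(M)$ is contained in $\bigcup_{k<n} s^k(G)$, so it is finite.
An element lying in every $s^n(M)$ equals $s^m(g)$ for one $g \in G$ and infinitely many $m$, so it is periodic.
The periodic elements form a finite set, since the orbit of each generator contains at most one cycle.
Thus $M$ is covered by finite sets that are invariant under all automorphisms.
Each generator therefore has finitely many possible images.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
An object of $\CC$ is a set-indexed family $(M_i)_{i \in I}$ in which only finitely many distinct objects of $\DD$ occur.
A morphism to $(M'_j)_{j \in J}$ is a function $u : I \to J$ with a family of morphisms $M_i \to M'_{u(i)}$ in which only finitely many distinct morphisms occur.
Pullbacks are formed by pulling back index sets and taking chosen pullbacks in $\DD$.
This preserves both finiteness conditions, so $\CC$ has finite limits.
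Finite coproducts are disjoint unions of families, and they are disjoint and stable under pullback.

Consider the constant family $(1)_{n \in \Z}$ with the shift.
Given $c : \Gamma \to A$ and an automorphism $e$ of $A$, the only candidate for the induced morphism has the components of $e^n \circ c$ over $n \in \Z$.
The components of all the $e^n$ are isomorphisms between the finitely many objects occurring in $A$.
By Lemma~\ref{finite-aut}, there are finitely many of them.
So the candidate is a morphism of $\CC$, and we have a parametrized integer object.

Suppose that $(N, z, s)$ is a natural number object, with $N = (M_i)_{i \in I}$, and let $i_n$ be the index of the point $s^n z$.
By Lambek's lemma, $[z, s] : 1 \sqcup N \to N$ is invertible.
Hence every $M_{i_n}$ is terminal.
Let $A \in \DD$ be the free algebra on one generator $x$.
The assignments $x \mapsto z$ and $x \mapsto s(x)$ define $a : 1 \to A$ and $f : A \to A$ in $\DD$, and the points $f^n a$ are pairwise distinct.
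Regard $A$ as a one-element family.
The algebra morphism $N \to A$ has component $f^n a$ at $i_n$, up to the unique isomorphism $M_{i_n} \cong 1$.
It thus has infinitely many distinct components, a contradiction.

By the usual strictification~\cite{Hofmann-lccc}, a category with finite limits models a unit type, dependent sums and extensional identity types.
Disjoint and stable finite coproducts give a two-element type with descent.
For integer induction, apply the parametrized universal property to the total space of the displayed algebra.
The uniqueness clause shows that the result is a section and that it is stable under substitution.
A natural number type would be a natural number object, with uniqueness of morphisms following by induction.
\end{proof}

\subsection{Exponentials without finite limits}

A \emph{bornological poset} is a poset with a collection of \emph{bounded} subsets that contains the finite subsets and is closed under subsets and finite unions.
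Morphisms are monotone maps that preserve bounded sets.
This category is cartesian closed.
A subset of a product is bounded if both its projections are.
The exponential $Y^X$ is the set of morphisms with the pointwise order, and a set of morphisms is bounded if its values on each bounded subset of $X$ form a bounded set.
Finite sums are disjoint unions.

We regard a set $I$ as a discrete poset in which every subset is bounded.
Let $\omega$ be the ordered set of natural numbers in which only the finite subsets are bounded.
Let $\KK$ be the smallest full subcategory, closed under isomorphism, that contains $I \times \omega^Y$ whenever $I$ is a set and $Y$ is a finite, possibly empty, sum of objects of $\KK$.
It contains $\omega$ and all sets.
It is cartesian closed, since $I^X$ is a set in the above sense and
\[
(I \times \omega^Y) \times (I' \times \omega^{Y'}) \cong (I \times I') \times \omega^{Y \sqcup Y'}, \qquad
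(I \times \omega^Y)^X \cong I^X \times \omega^{Y \times X}.
\]
The connected components of $I \times \omega^Y$ are the copies of $\omega^Y$, and each has a least element.

\begin{lemma}\label{rigid}
Let $Y, Y'$ be finite sums of objects of $\KK$.
Every order isomorphism $\alpha : \omega^Y \to \omega^{Y'}$ is precomposition with an order isomorphism $Y' \to Y$.
\end{lemma}

\begin{proof}
For $y \in Y$ and $k \geq 1$, let $\delta_{y,k}$ have value $k$ on the elements above or equal to $y$, and value $0$ elsewhere.
Then $\delta_{y,k} \leq F$ exactly if $k \leq F(y)$.
Suprema in $\omega^Y$ are pointwise when they exist, and each $F$ is the supremum of the $\delta_{y,k}$ below it.
So the $\delta_{y,k}$ are exactly the completely join-irreducible elements.
They form the poset $Y^{\mathrm{op}} \times \{1, 2, \dots\}$, and $\alpha$ restricts to an isomorphism from this poset to the one for $Y'$.

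The elements above $(y, k)$ form a chain exactly if $y$ is minimal in $Y$.
The pairs with this property form mutually incomparable chains $\{y_0\} \times \{1, 2, \dots\}$, so $\alpha$ preserves $k$ on them.
The least such pair above an arbitrary $(y, k)$ is $(y_0, k)$, where $y_0$ is the least element of the component of $y$.
Hence $\alpha(y, k) = (\beta_k(y), k)$ for order isomorphisms $\beta_k : Y \to Y'$.
From $(y, k) \leq (y, k+1)$ we get $\beta_{k+1} \leq \beta_k$, and likewise $\beta_{k+1}^{-1} \leq \beta_k^{-1}$.
Thus all $\beta_k$ agree, and $\alpha(F) = F \circ \beta_1^{-1}$.
\end{proof}

\begin{lemma}\label{equibounded}
Let $X, X' \in \KK$, and let $B \subseteq X$ be bounded.
Let $B^*$ be the set of all $\alpha(b)$, where $b \in B$ and $\alpha$ is an order isomorphism from the component of $b$ onto a component of $X'$.
Then $B^*$ is bounded.
\end{lemma}

\begin{proof}
Write $X = I \times \omega^Y$ and $X' = I' \times \omega^{Y'}$.
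We use induction on the sum of the heights of these constructions.
By Lemma~\ref{rigid}, each element of $B^*$ has the form $(i', F \circ \psi)$, with $(i, F) \in B$ and $\psi : Y' \to Y$ an order isomorphism.
Let $C \subseteq Y'$ be bounded.
The induction hypothesis, applied to the finitely many pairs of summands of $Y'$ and $Y$, shows that the elements $\psi(c)$, for all such $\psi$ and all $c \in C$, form a bounded subset of $Y$.
As $B$ is bounded, there are only finitely many values $F(\psi(c))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
For an automorphism $e$ of $X \in \KK$ and $x \in X$, the function $n \mapsto e^n(x)$ has bounded image by Lemma~\ref{equibounded}.
So the set $\Z$ is an integer object of $\KK$.

Suppose that $(N, z, s)$ is a natural number object, with $N = I \times \omega^Y$.
The morphisms $z$ and $s$ are jointly epic.
Indeed, for $g : N \to X$, the pair $(\mathrm{id}, g)$ is the algebra morphism to $N \times X$ with point $(z, gz)$ and endomorphism $(n, x) \mapsto (sn, gsn)$, and this algebra depends only on $gz$ and $gs$.

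The algebra morphism from $N$ to the discrete set of natural numbers is constant on components.
Hence the image of $s$ misses the component of $z$.
Let $\kappa : N \to N$ collapse that component to $z$ and fix all other elements.
This is a morphism with $\kappa z = z$ and $\kappa s = s$, so it is the identity.
Thus $\omega^Y$ is a singleton, and every subset of $N$ is bounded.
But the algebra morphism from $N$ to $(\omega, 0, +1)$ is surjective, a contradiction.
\end{proof}

\subsection{Dependent products without dependent sums}

We restrict the model of ``deliverables'' (see~\cite{Hofmann-thesis}), formed over $\KK$, to two kinds of types.

\begin{proof}[Proof of Theorem~\ref{sharp}(3)]
A context is a pair $(\Gamma, G)$ with $\Gamma \in \KK$ and $G$ a subset of $\Gamma$.
Substitutions are morphisms that preserve the subsets.
A type in this context is a pair $(X, Q)$ with $X \in \KK$ and $Q \subseteq G \times X$, such that $Q = G \times X$ or $X$ is a singleton.
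The extended context is $(\Gamma \times X, Q)$.
A term is a morphism $t : \Gamma \to X$ with $(\gamma, t(\gamma)) \in Q$ for all $\gamma \in G$.

The dependent product of a type $(Y, R)$ over $(X, Q)$ has carrier $Y^X$.
Its subset consists of the $(\gamma, F)$ such that $(\gamma, x) \in Q$ implies $(\gamma, x, F(x)) \in R$.
It is a type of the same kind as $(Y, R)$, and abstraction and application are those of $\KK$.
The identity type of $t$ and $t'$ has carrier $1$ and holds at those $\gamma \in G$ with $t(\gamma) = t'(\gamma)$.
Path induction returns the term given for reflexivity.

The integer type is $(\Z, G \times \Z)$.
Consider a displayed algebra $(Y, R)$ with initial term $c$, step $e$ and inverse step $e'$.
Define a function $u : \Gamma \times \Z \to Y$ by
\[
u(\gamma, 0) = c(\gamma), \qquad
\begin{aligned}
u(\gamma, n+1) &= e(\gamma, n, u(\gamma, n)) && \text{for } n \geq 0, \\
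u(\gamma, n) &= e'(\gamma, n, u(\gamma, n+1)) && \text{for } n < 0.
\end{aligned}
\]
It is monotone.
For $\gamma \in G$, it takes values in $R$ and satisfies the equations of a section.
If $Y$ is a singleton, we are done.

Otherwise $R$ imposes no condition, so $e(\gamma, n, -)$ is an automorphism of $Y$ for $\gamma \in G$.
Fix a presentation $Y \cong I \times \omega^V$ depending only on $Y$, and let a subscript $2$ denote the second coordinate.
For $F \in \omega^V$, let $\mu(F)$ be the pointwise supremum of $\alpha(F)$ over all order automorphisms $\alpha$ of $\omega^V$.
By Lemma~\ref{equibounded}, this defines a morphism $\mu : \omega^V \to \omega^V$.
Replace $u_2(\gamma, n)$ by its pointwise minimum with $\mu(c_2(\gamma))$.
The resulting function is monotone and preserves bounded sets.
It agrees with $u$ for $\gamma \in G$, since there $u_2(\gamma, n)$ is one of the $\alpha(c_2(\gamma))$.
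It is therefore a section.
The construction is pointwise in $\gamma$, so it is stable under substitution.

Finally, suppose that $(X, Q)$ is a closed natural number type.
Recursion into $\Z$ distinguishes $z$ from $s(z)$, so $X$ is not a singleton and $Q$ is all of $X$.
Recursion then gives an algebra morphism from $X$ to every algebra in $\KK$, and induction on identity types shows that it is unique.
This makes $X$ a natural number object of $\KK$, which we have shown to be impossible.
\end{proof}

\end{document}
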